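\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\Sch}{\mathcal{S}}

\title{\textbf{Orbit lengths of discrete Painlev\'e and Schlesinger equations over finite fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joshi and Roffelsen conjectured that the orbit lengths of the first $q$-Painlev\'e equation over a finite field, divided by the order $r$ of its step, obey the Hasse bound and fall into explicit intervals, and that the level curves of its integral generically have genus one. We prove these conjectures in every characteristic, by computing the length of every orbit. The level curves are isomorphic to the cubics $\eta^2+c\xi\eta-t^r\eta=\xi^3-t^r\xi^2$, and $r$ steps of the equation add the point $(0,0)$. In particular, the $r$-th iterate has the same cycle structure as the autonomous equation with parameter $t^r$. The proof uses the cyclic determinant of a difference equation at a root of unity, together with gauge transformations. It also gives a Hasse--Weil bound for non-resonant discrete Schlesinger systems of any rank with irreducible spectral curve, multiplicative or additive. These include the sixth $q$-Painlev\'e equation and the $q$-Garnier systems.
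\end{abstract}

\tableofcontents

\section{Introduction}

Reduction to a finite field is a sensitive test of integrability. An autonomous integrable map of the plane typically acts by translations on a pencil of curves of genus one, so Hasse's theorem restricts its periods over $\Fq$ to at most $q+2\sqrt q+1$, although the plane has about $q^2$ points \cite{RV,JRV}. The discrete Painlev\'e equations \cite{Sakai01} are non-autonomous deformations of such maps. For a generic complex step they have no invariant pencil, and their solutions are in general transcendental, see e.g.\ \cite{Nishioka}. Their evolution over finite fields can be defined by resolving singularities \cite{KMT}, and one may ask what then governs the periods.

Joshi and Roffelsen \cite{JR} studied this question for the first $q$-Painlev\'e equation $q\mathrm{P_I}$. From more than $2\cdot10^8$ orbits over fields with at most $499$ elements, they conjectured that the Hasse bound survives once the period is divided by the multiplicative order $r$ of the step, and that these reduced periods lie in certain disjoint intervals. They constructed an integral of motion of bidegree $(2r,2r)$ from Murata's Lax matrix \cite{Murata}, and conjectured that its level curves generically have genus one. They also observed that singular spectral curves lead to singular level curves. Integrals of the same kind have since been obtained for Painlev\'e equations in positive characteristic \cite{JLR}.

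Our aim is to prove these three conjectures and to replace the bound by an exact formula. Our approach has a parallel in the work of Maillet, Niccoli and Pezelier \cite{MNP} on cyclic representations of the reflection algebra. There, Baxter's difference equation closes at a root of unity into a cyclic matrix. Its determinant depends only on a power of the spectral parameter, and its degree in that power does not grow with the order of the root. The states are recovered from the kernel of this matrix, and gauge transformations supply the separated variables. The linear problem of a discrete Painlev\'e equation also closes into a cyclic matrix. The cyclic determinant defines a curve whose genus is independent of $r$. The states with a given determinant differ by divisor classes on this curve, and $r$ consecutive gauge transformations add one fixed class.

Several ingredients have antecedents. The appearance of Halphen pencils at roots of unity belongs to Sakai's theory over $\mathbb C$ \cite{Sakai01}, see also \cite{CT}, and Appendix~B is an instance of it over an arbitrary field. The correspondence between matrices and sheaves on spectral curves is classical \cite{BNR}. The descent in Section~3 is a difference analogue of the description of connections by their $p$-curvature \cite{BB,Gro}, and is related to Rains's treatment of difference equations through rational and noncommutative surfaces \cite{Rains}. What we add is the identification of every level curve of $q\mathrm{P_I}$, singular ones included, and of the dynamics on it, with an explicit pointed cubic, together with the resulting theorems on orbit lengths.

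Section~2 recalls the equation, its Lax matrix and the conjectures. Section~3 treats cyclic difference connections of arbitrary rank. Section~4 characterizes the level curves of $q\mathrm{P_I}$, and Section~5 draws the consequences over finite fields. The explicit gauge transformation is checked in Appendix~A, and the geometry of the level curves in Appendix~B.

\section{The first $q$-Painlev\'e equation and its Lax matrix}

We follow the notation of \cite{JR}, where $q$ is the size of the field and the step is called $s$. Let $k$ be any field, let $s\in k^*$ have finite order $r$, and let $t\in k^*$. Note that $r$ is invertible in $k$. The equation is
\begin{equation}\label{qP}
\bar x=\frac{t}{x-y/s},\qquad \bar y=\frac{sx}{y},\qquad \bar t=st .
\end{equation}
Its initial value space $X_{t,s}$ is the smooth surface obtained by gluing four affine lines $L_j=\{x_j=0\}$ to the torus $xy\neq0$, through the charts
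\begin{equation}\label{charts}
\begin{aligned}
x_1&=1/x,& y&=1+x_1y_1,\qquad & x_2&=1/y,& xy&=t+x_2y_2,\\
x_3&=y/x,& x^2/y&=t+x_3y_3,& x_4&=1/y,& y/x&=s+x_4y_4 .
\end{aligned}
\end{equation}
The map \eqref{qP} extends to an isomorphism $X_{t,s}\to X_{st,s}$. It sends $L_j$ to $L_{j+1}$ for $j\le3$, and the generic point of $L_4$ into the torus. These facts are the chart computations of \cite[\S2.1]{JR}, which are valid over any field. After $r$ steps we obtain an automorphism
\[
\Phi:X_{t,s}\to X_{t,s}.
\]
Since $t$ is part of the state, the length of an orbit of \eqref{qP} is $r$ times its period under $\Phi$. This period is called the \emph{reduced length}.

For $k=\Fq$, put $H_\pm=q+1\pm2\sqrt q$ and $M_q=\lceil(\sqrt q+1/\sqrt q-2)/4\rceil$. Conjecture~1.2.A of \cite{JR} states that every reduced length is at most $H_+$. Conjecture~1.2.B states that it lies in one of the intervals
\begin{equation}\label{bins}
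[H_-/m,\;H_+/m]\quad(1\le m<M_q),\qquad [1,\;H_+/M_q].
\end{equation}

Set $d=x(y-1)$ and $I=y-x+x/y-t/x$. Up to a diagonal conjugation, the Lax matrix of \cite{Murata,JR} is
\begin{equation}\label{Lax}
A(z)=\begin{pmatrix} z^2+(I-1)z+t-d & z-x\\ (I-1+d)z-(t-d)(y-1) & z+d\end{pmatrix}=A_0+A_1z+A_2z^2 .
\end{equation}
Direct expansion gives
\begin{equation}\label{normal}
A_2=\diag(1,0),\qquad \tr A_0=t,\qquad \det A(z)=z^3 .
\end{equation}
The coordinates are separated variables for this matrix: $x$ is the zero of the upper right entry, and $xy$ is the value of the lower right entry at that zero. The evolution is a gauge transformation, which we need in the following explicit form.

\begin{proposition}\label{gauge}
Suppose that $(x,y)$ and $(\bar x,\bar y)$ both lie in the torus, and put
\begin{equation}
B(z)=1+\frac{\bar y}{z}\,u\ell,\qquad u=\begin{pmatrix}1\\1-y\end{pmatrix},\qquad \ell=(y-1,\;1).
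\end{equation}
Then $\det B=1$ and $\ell A_0=0$. The matrix $B(sz)A(z)B(z)^{-1}$ is conjugate, by a constant diagonal matrix, to the matrix \eqref{Lax} at $(\bar x,\bar y,\bar t)$.
\end{proposition}

The proof is in Appendix~A. The trace of $A(s^{r-1}z)\cdots A(sz)A(z)$ is invariant under $z\mapsto sz$. By \eqref{normal} it therefore has the form
\begin{equation}\label{J}
\tr A(s^{r-1}z)\cdots A(z)=b+JZ+Z^2,\qquad b=t^r,\quad Z=(-1)^{r-1}z^r .
\end{equation}
Here $J$ is a Laurent polynomial in $x,y$, and Proposition~\ref{gauge} shows that it is conserved. The integral of \cite{JR} is $I_r=(-1)^{r-1}J$.

\section{Cyclic difference connections and their gauge transformations}

In this section $\sigma$ is one of the following automorphisms of $k(z)$, of order $r$:
\begin{itemize}
\item $\sigma z=sz$, with $s\in k^*$ of order $r$; we then put $\Sigma=\{0,\infty\}$;
\item $\sigma z=z+1$, with $k$ of characteristic $r>0$; we then put $\Sigma=\{\infty\}$.
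\end{itemize}
The fixed field is $k(Z)$, where $Z=\prod_{i=0}^{r-1}\sigma^iz$. The map $z\mapsto Z$ is totally ramified on $\Sigma$ and \'etale elsewhere.

As in \cite{AB}, we allow non-trivial bundles, so that the evolution is defined everywhere. A \emph{connection} of rank $N\ge2$ and order $n\ge1$ is a vector bundle $V$ of rank $N$ on $\mathbb P^1_k$, together with a $\sigma$-semilinear bijection $\nabla$ of its space of rational sections. We require that $\nabla$ preserve the sections regular on $\mathbb A^1$, and that $z^{-n}\nabla$ preserve those regular at $\infty$. In a basis over $\mathbb A^1$, with sections written as rows, we have $\nabla v=\sigma(v)A(z)$ for a polynomial matrix $A$. Passing to the basis of rational sections given by the rows of a matrix $B$ replaces $A$ by $\sigma(B)AB^{-1}$.

The operator $M=\nabla^r$ is $k(z)$-linear, with matrix $\sigma^{r-1}(A)\cdots\sigma(A)A$. It commutes with $\nabla$, and $Z^{-n}M=(z^{-n}\nabla)^r$ is regular at $\infty$. Hence
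\begin{equation}\label{chi}
\det(\Lambda-M)=\chi(Z,\Lambda)=\Lambda^N+\sum_{i=1}^N\chi_i(Z)\Lambda^{N-i},\qquad \chi_i\in k[Z],\quad\deg\chi_i\le in .
\end{equation}
Equivalently, $\chi(Z,\lambda^r)$ is the characteristic polynomial in $\lambda$ of the cyclic block matrix with blocks $\sigma^i(A)$ in the positions $(i+1,i)$, $i\in\mathbb Z/r$. It plays the part of the cyclic determinant of \cite{MNP}.

Let $\Gamma$ be the curve $\chi=0$, completed over $Z=\infty$ in the coordinates $(1/Z,\Lambda/Z^n)$. The direct image of $\mathcal O_\Gamma$ on the $Z$-line is $\bigoplus_{i=0}^{N-1}\mathcal O(-in)$. So $\Gamma$ has arithmetic genus
\begin{equation}\label{genus}
g=\tfrac12(N-1)(nN-2),
\end{equation}
whatever the value of $r$. Let $\pi:\widetilde\Gamma\to\Gamma$ be the base change along $z\mapsto Z$.

We call the connection \emph{non-resonant} if the following two conditions hold.
\begin{itemize}
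\item On the fibre at each point of $\Sigma$, the operator $M$ has $N$ distinct eigenvalues in $k$. At $\infty$ one uses $Z^{-n}M$.
\item The zeros $a_j$ of $\det A$ outside $\Sigma$ are simple and lie in $k$, and the values $Z(a_j)$ are distinct.
\end{itemize}
The \emph{marked points} of $\Gamma$ are the points over $\Sigma$ and the points $(Z(a_j),0)$. They are smooth $k$-points. For the latter ones this holds because $\chi(Z,0)=\pm\prod_i\sigma^i(\det A)$ has a simple zero at $Z(a_j)$.

Each marked point $P$ defines an elementary gauge transformation $\Sch_P$. It keeps $\nabla$ and replaces $V$ by a subsheaf of colength one. If $P$ lies over $a\in\Sigma$, we keep the sections whose value at $a$ has no component along the eigenline of $P$. If $P=(Z(a_j),0)$, we keep those whose value at $a_j$ lies in the row space of $A(a_j)$. For a divisor $\s=\sum n_PP$ of degree zero supported on the marked points, the product $\Sch_\s=\prod\Sch_P^{\,n_P}$ is a discrete \emph{Schlesinger transformation}, cf.\ \cite{JS,Borodin,AB}. The next lemma shows that it is well defined.

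\begin{lemma}\label{rsteps}
Let $(V,\nabla)$ be non-resonant, with $\Gamma$ geometrically irreducible. Then $V$ is a torsion-free sheaf of rank one on $\widetilde\Gamma$, with $\Lambda$ acting as $M$. The operations $\Sch_P$ are invertible, they commute, and they produce non-resonant connections with the same marked curve. Moreover,
\begin{equation}\label{Sr}
\Sch_\s^{\,r}V=V(-\pi^*\s).
\end{equation}
\end{lemma}

\begin{proof}
The curve $\Gamma$ is \'etale over $Z=\infty$. It is therefore reduced, and it has a smooth point over which $\pi$ is totally ramified. So $\widetilde\Gamma$ is integral. Its function field $\widetilde F$ has degree $N$ over $k(z)$. It is cyclic of degree $r$ over $F=k(\Gamma)$, with generator $\sigma$, where $\sigma\Lambda=\Lambda$. This proves the first assertion, and $\nabla$ is $\sigma$-semilinear over $\widetilde F$. Letting $\sigma$ act on Cartier divisors through their local equations, we get
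\begin{equation}\label{twist}
\nabla\bigl(V(-\mathfrak d)\bigr)=(\nabla V)(-\sigma\mathfrak d).
\end{equation}

Outside $\Sigma$, the quotient $V/\nabla V$ has length one over each $a_j$ and vanishes elsewhere. It is killed by $\Lambda$, since $\nabla^rV\subset\nabla V$. Thus
\begin{equation}\label{defect}
\nabla V=V\Bigl(-\sum_j\widetilde P_j\Bigr)\quad\text{outside }\Sigma,\qquad \widetilde P_j=(a_j,0)\in\widetilde\Gamma .
\end{equation}
For $P=\pi(\widetilde P_j)$ we therefore have $\Sch_PV=V(-\widetilde P_j)$. By \eqref{twist} this is again a connection, for which \eqref{defect} holds with $\sigma\widetilde P_j$ in place of $\widetilde P_j$. The inverse operation is $V\mapsto V(\sigma^{-1}\widetilde P_j)$, and $r$ steps twist $V$ by $-\sum_i\sigma^i\widetilde P_j=-\pi^*P$.

If $P$ lies over $\Sigma$, then $\pi^*P=r\widetilde P$ with $\sigma\widetilde P=\widetilde P$, and $\Sch_PV=V(-\widetilde P)$. By \eqref{twist}, the twists $V(\pm\widetilde P)$ are connections, and again $r$ steps twist $V$ by $-\pi^*P$. None of these operations changes $M$. They take place over distinct points of $\Gamma$, so they commute.
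\end{proof}

We say that two connections have the same \emph{type} if they have the same polynomial $\chi$, the same degree, the same zeros $a_j$, and isomorphic completions at each point of $\Sigma$. Isomorphisms are always required to commute with $\nabla$. We write $\Pic^0(\Gamma)$ for the group of classes of Cartier divisors of degree zero defined over $k$.

\begin{theorem}\label{torsor}
Let $(V,\nabla)$ be non-resonant, with $\Gamma$ geometrically irreducible.
\begin{itemize}
\item[\textsf{I)}] If the class of $m\s$ in $\Pic^0(\Gamma)$ is zero, then $\Sch_\s^{\,rm}V$ is isomorphic to $V$ as a connection.
\item[\textsf{II)}] If $\Gamma$ is smooth, then twisting by $-\pi^*\e$, for divisors $\e$ of degree zero, defines a simply transitive action of $\Pic^0(\Gamma)$ on the isomorphism classes of connections of the same type as $V$.
\end{itemize}
\end{theorem}

\begin{proof}
Multiplication by $h\in F^*$ commutes with $\nabla$ and maps $V$ onto $V(-\pi^*\operatorname{div}h)$. Together with \eqref{Sr}, this proves \textsf{I}.

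Now let $\Gamma$ be smooth. Then $\widetilde\Gamma$ is smooth, being \'etale over $\Gamma$ outside $\Sigma$ and \'etale over the $z$-line above $\Sigma$. So $V$ is a line bundle on $\widetilde\Gamma$. The divisor $\pi^*\e$ is $\sigma$-invariant, and $\e$ is principal near the finitely many points over $\Sigma$. Hence the twist preserves the type, and the action is well defined.

An isomorphism $V\to V(-\pi^*\e)$ commutes with $M$, so it is multiplication by some $h\in\widetilde F^*$. It commutes with $\nabla$, so $\sigma h=h$. Then $h\in F$ and $\e=\operatorname{div}h$. The action is therefore free.

Let $(V',\nabla')$ have the same type as $V$. Identify both spaces of rational sections with $\widetilde F$. Then $\nabla=f\sigma$ and $\nabla'=f'\sigma$, where $f$ and $f'$ both have norm $\Lambda$ over $F$. By Hilbert's Theorem 90 we can change the second identification so that $\nabla'=\nabla$. Write $V'=V(-\mathfrak d)$.

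Formula \eqref{defect} holds for $V$ and $V'$ with the same points. By \eqref{twist}, $\mathfrak d$ is then $\sigma$-invariant outside $\Sigma$. There $\pi$ is an \'etale Galois cover, so this part of $\mathfrak d$ is a pull-back. Next let $\widetilde P$ lie over $\Sigma$. The isomorphism between the completions commutes with $M$, so on the component at $\widetilde P$ it is multiplication by an element of the completion of $\widetilde F$. This element is $\sigma$-invariant, so its order is divisible by $r$. That order is the coefficient of $\widetilde P$ in $\mathfrak d$. Hence $\mathfrak d=\pi^*\e$. Finally $\deg\e=0$, because $V$ and $V'$ have the same degree.
\end{proof}

\section{Characterization of the level curves and of their dynamics}

We return to the setting of Section~2. For $c\in k$, let $C_c\subset X_{t,s}$ be the level curve $J=c$. Let $E_{b,c}$ be the projective cubic in Tate normal form
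\begin{equation}\label{Tate}
E_{b,c}:\quad \eta^2+c\,\xi\eta-b\,\eta=\xi^3-b\,\xi^2,\qquad b=t^r .
\end{equation}
Its discriminant is $b^3\delta(b,c)$, where
\begin{equation}\label{disc}
\delta(b,c)=c^4-c^3-8bc^2+36bc+16b^2-27b .
\end{equation}
Its smooth points form a group whose origin is the point at infinity, and $(0,0)$ is one of them. If there is a singular point, translations fix it.

\begin{theorem}\label{main}
Suppose that $C_c$ has a smooth $k$-point. This is always the case if $k$ is finite or algebraically closed. Then there is an isomorphism $\psi:C_c\to E_{b,c}$, defined over $k$, such that
\begin{equation}\label{conj}
\psi\circ\Phi=\psi+(0,0).
\end{equation}
Over any field, $C_c$ has geometric genus one if $\delta(t^r,c)\neq0$, and geometric genus zero otherwise.
\end{theorem}

We need three lemmas. The first is proved in Appendix~B.

\begin{lemma}\label{level}
The function $J$ defines a proper morphism $X_{t,s}\to\mathbb A^1$. All its fibres are geometrically integral curves of arithmetic genus one.
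\end{lemma}

For a point $w=(x,y)$ of $C_c$ in the torus, let $V_w$ be the trivial bundle with the connection given by \eqref{Lax}. It has $N=n=2$ and no zeros $a_j$. It is non-resonant, the eigenvalues being $b,0$ at $z=0$ and $1,0$ at $z=\infty$. By \eqref{normal} and \eqref{J}, its spectral curve is
\begin{equation}\label{Gamma}
\Gamma:\quad\Lambda^2-(b+cZ+Z^2)\Lambda+Z^3=0 .
\end{equation}
The marked points over $Z=0$ are $P_0=(0,0)$ and $P_1=(0,b)$.

\begin{lemma}\label{spectral}
The curve \eqref{Gamma} is geometrically irreducible. If $\delta(b,c)\ne0$, it is smooth, and there is an isomorphism $\Pic^0(\Gamma)\simeq E_{b,c}(k)$, compatible with field extensions, which sends $P_1-P_0$ to $(0,0)$.
\end{lemma}

\begin{proof}
If \eqref{Gamma} factored, its roots in $\Lambda$ would be $aZ^i$ and $a^{-1}Z^{3-i}$ with $0\le i\le 3$. Their sum cannot be $b+cZ+Z^2$ with $b\neq0$. Substitution shows that
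\[
\xi=\frac{bZ}{\Lambda},\qquad \eta=\frac{\xi(b-\xi)Z}{b}
\]
maps $\Gamma$ to $E_{b,c}$, and these formulae can be solved rationally for $Z$ and $\Lambda$. If $E_{b,c}$ is smooth, the geometric and arithmetic genera of $\Gamma$ are both one. So $\Gamma$ is smooth and the map is an isomorphism. It sends $P_1$ to $(0,0)$. It sends $P_0$ to the point at infinity, because $\Lambda$ has a triple zero at $P_0$ and $Z$ a simple one.
\end{proof}

\begin{lemma}\label{types}
For fixed $t$ and $c$, all the connections $V_w$ have the same type. If $w$ and its image $\bar w$ under \eqref{qP} lie in the torus, then $V_{\bar w}\simeq\Sch_{P_1-P_0}V_w$.
\end{lemma}

\begin{proof}
For the first assertion, only the completions have to be compared. By Hensel's lemma, the completion at $0$ is the direct sum of two eigenlattices of $M$, and each is stable under $\nabla$. Choose generators, so that $\nabla e_i=\lambda_i(z)e_i$. The matrix $A_0$ has eigenvalues $t$ and $0$, and a regular change of basis multiplies $\det A=z^3$ by $1+O(z)$. Hence
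\[
\lambda_1=t\,(1+O(z)),\qquad \lambda_0=t^{-1}z^3(1+O(z)).
\]
The norms $\prod_j\sigma^j\lambda_i$ are the two roots of \eqref{Gamma}. For a second point $w'$, the ratio $\rho=\lambda_i'/\lambda_i$ therefore has norm one and constant term one. The series
\[
h=\sum_{j=0}^{r-1}\ \prod_{l=0}^{j-1}\sigma^l\rho
\]
has constant term $r\ne0$ and satisfies $\rho\,\sigma h=h$. So $e_i\mapsto he_i'$ is an isomorphism of the eigenlattices. The same argument applies at $\infty$, where the multipliers are $z^2(1+O(1/z))$ and $z(1+O(1/z))$.

By Proposition~\ref{gauge}, $V_{\bar w}$ is isomorphic to the bundle $\bar V$ spanned by the rows of $B$ inside the rational sections of $V=V_w$. It agrees with $V$ away from $z=0$. Since $B^{\pm1}$ have simple poles and $\det B=1$, we have
\[
\bar V=V(m_0\widetilde P_0+m_1\widetilde P_1),\qquad |m_i|\le1,\quad m_0+m_1=0,
\]
where $\widetilde P_i$ is the point above $P_i$. The image of $z\bar V$ in the fibre of $V$ at $0$ is the line spanned by $\ell$. This is the eigenline of $P_0$, because $\ell A_0=0$. So $m_0=1$ and $m_1=-1$.
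\end{proof}

\begin{proposition}\label{birational}
Suppose that $\delta(b,c)\neq0$ and that $C_c$ has a $k$-point $w_0$ in the torus. Then there is a birational map $\psi:C_c\to E_{b,c}$ over $k$ which satisfies \eqref{conj}.
\end{proposition}

\begin{proof}
Let $K$ be an extension of $k$, and let $w\in C_c(K)$ lie in the torus. By Theorem~\ref{torsor} and Lemmas~\ref{spectral} and~\ref{types}, applied over $K$, there is a unique $\e(w)\in E_{b,c}(K)$ with
\[
V_w\simeq V_{w_0}(-\pi^*\e(w)).
\]
By uniqueness, $\e$ commutes with embeddings of fields over $k$.

Take $K=k(C_c)$, and let $w=(x,y)$ be the generic point. Then $\e(w)$ is a rational map $\psi:C_c\to E_{b,c}$, and $\e(\Phi w)$ is $\psi\circ\Phi$. All iterates of $w$ lie in the torus, since they are generic points of complete curves. Lemma~\ref{types} and \eqref{Sr} thus give \eqref{conj}.

Let $K_1\subset K$ be the field of definition of the point $\e(w)$ over $k$. It remains to show that $K_1=K$. The connection $V_{w_0}(-\pi^*\e(w))$ can be defined over $K_1$. Its bundle becomes trivial over $K$, so it is already trivial over $K_1$. It is therefore given by a matrix $A'(z)$ over $K_1$, and the matrix of $V_w$ is $GA'G^{-1}$ for some $G\in GL_2(K)$. After a change of basis over $K_1$, the leading coefficient of $A'$ is $\diag(1,0)$. Then $G$ is diagonal. So $x$ is the zero of the upper right entry of $A'$, and $xy$ is the value of the lower right entry at $x$. Hence $x,y\in K_1$.
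\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $R=k[[\varepsilon]]$. Let $\mathcal C$ be the level curve $J=c+\varepsilon$ over $R$, and let $\mathcal E$ be the cubic $E_{b,c+\varepsilon}$ over $R$. Both are proper and flat, with integral special fibre. For $\mathcal C$ this is Lemma~\ref{level}.

Both schemes are regular. For $\mathcal C$ this follows from the smoothness of $X_{t,s}$. For $\mathcal E$, the point at infinity is smooth on every fibre, and the derivative of \eqref{Tate} with respect to $c$ is $\xi\eta$. It vanishes only at $(0,0)$, $(0,b)$ and $(b,0)$, which are smooth on every fibre because $b\neq0$.

The polynomial \eqref{disc} is monic in $c$, so $\delta(b,c+\varepsilon)\neq0$. By Hensel's lemma, a smooth $k$-point of $C_c$ has infinitely many lifts to $\mathcal C(R)$. Only finitely many points of the generic fibre lie outside the torus. So Proposition~\ref{birational} applies over $k((\varepsilon))$. The two generic fibres are regular projective curves, so it gives an isomorphism between them satisfying \eqref{conj}.

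An integral special fibre contains no exceptional curve. Thus $\mathcal C$ and $\mathcal E$ are minimal regular models of the same elliptic curve. Such a model is unique \cite[\S9.3]{Liu}, so the isomorphism extends to $\mathcal C\simeq\mathcal E$. For the same reason, translation by $(0,0)$ extends to an automorphism of $\mathcal E$, which on the smooth locus is given by the group law. The identity \eqref{conj} holds on the generic fibre and hence everywhere. Restricting to the special fibre gives $\psi$.

Over an algebraically closed field an integral curve has smooth points, and this gives the assertion on the genus. Finally let $k=\Fq$. If $C_c$ is smooth, it has at least $H_->0$ rational points by the Hasse--Weil theorem. Otherwise it has a single singular point. Its normalization then has genus zero and $q+1\ge3$ rational points, of which at most two lie over the singular point.
\end{proof}

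\section{Orbit lengths over finite fields}

\begin{theorem}\label{lengths}
Let $s,t\in\Fq^*$, and let $r$ be the order of $s$. Let $w\in X_{t,s}(\Fq)$ and $c=(-1)^{r-1}I_r(w)$. If $w$ is a singular point of $C_c$, the reduced length of its orbit is $1$. Otherwise it is the order of $(0,0)$ on the cubic $E_{t^r,c}$.

In particular, every reduced length is at most $q+2\sqrt q+1$ and lies in one of the intervals \eqref{bins}.
\end{theorem}

\begin{proof}
The first part is Theorem~\ref{main}. Let $h$ be the number of smooth $\Fq$-points of $E_{t^r,c}$. For a smooth cubic, $H_-\le h\le H_+$ by Hasse's theorem. For a singular cubic, $h\in\{q-1,q,q+1\}$, and the same inequalities hold. In all cases the reduced length equals $h/m$ for some integer $m\geq1$. It lies in the $m$-th interval of \eqref{bins} if $m<M_q$, and in the last one otherwise.
\end{proof}

Theorems~\ref{main} and~\ref{lengths} prove the three conjectures of \cite{JR}. Since the pointed cubics depend on $(s,t)$ only through $t^r$, we may compare with the case $s=1$, one level curve at a time.

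\begin{corollary}
The permutation $\Phi$ of $X_{t,s}(\Fq)$ is conjugate to the permutation of $X_{t^r,1}(\Fq)$ given by the autonomous equation $\bar x=t^r/(x-y)$, $\bar y=x/y$.
\end{corollary}

For example, take $q=3$, $s=-1$ and $t=1$. The point $(0,0)$ has order $4$, $5$ and $7$ on $E_{1,c}$ for $c=1$, $0$ and $-1$ respectively. This accounts for the three orbits, of lengths $8$, $10$ and $14$, listed in \cite{JR}.

Theorem~\ref{torsor} also bounds the orbits of systems of higher order, whose states are isomorphism classes of connections.

\begin{theorem}\label{HW}
Consider a non-resonant multiplicative or additive connection over $\Fq$, of rank $N$ and order $n$, with geometrically irreducible spectral curve $\Gamma$. Its orbit under any Schlesinger transformation $\Sch_\s$ is periodic. The period divides $r\,|\Pic^0(\Gamma)|$, and is at most
\begin{equation}
r\,(\sqrt q+1)^{(N-1)(nN-2)} .
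\end{equation}
If $\Gamma$ is smooth, the period under $\Sch_\s^{\,r}$ is exactly the order of $\s$ in $\Pic^0(\Gamma)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{torsor} and \eqref{Sr}, it suffices to bound $|\Pic^0(\Gamma)|$. This group consists of the rational points of the generalized Jacobian, which has dimension $g$. The generalized Jacobian is an extension of an abelian variety by the product of a torus and a connected unipotent group \cite[\S9.2]{BLR}. For each unit of dimension, these three groups contribute a factor of at most $(\sqrt q+1)^2$, $q+1$ and $q$ respectively. So $|\Pic^0(\Gamma)|\le(\sqrt q+1)^{2g}$, and \eqref{genus} gives the bound.
\end{proof}

In rank two the hypotheses can be ensured by the parameters alone. Take $\sigma z=sz$ and $N=2$. Let $\theta_1,\theta_2$ be the eigenvalues of $\nabla$ at $0$, and $\kappa_1,\kappa_2$ those of $z^{-n}\nabla$ at $\infty$. Suppose that these and the zeros $a_1,\dots,a_{2n}$ lie in $\Fq^*$. Let $\s$ be the sum of the two marked points over $0$, minus the marked points of $a_1$ and $a_2$. Then $\Sch_\s$ multiplies $\theta_1,\theta_2,a_1,a_2$ by $s$. This is the $q$-Garnier system \cite{Sakai05}, and for $n=2$ it is the sixth $q$-Painlev\'e equation \cite{JS}.

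\begin{corollary}
Suppose that none of the quantities
\[
\frac{\theta_1}{\theta_2},\qquad\frac{\kappa_1}{\kappa_2},\qquad\frac{a_i}{a_j}\ \ (i\ne j),\qquad \frac{\kappa_i}{\theta_l}\prod_{j\in U}(-a_j)\ \ (i,l\in\{1,2\},\ |U|=n)
\]
is a power of $s$. Then every orbit of the $q$-Garnier system has length at most $r(\sqrt q+1)^{2n-2}$. For the sixth $q$-Painlev\'e equation, every orbit length divided by $r$ lies in one of the intervals \eqref{bins}.
\end{corollary}

\begin{proof}
The powers of $s$ are exactly the $r$-th roots of unity, so the first three conditions give non-resonance. We have $\det M=(\kappa_1\kappa_2)^r\prod_j(Z-Z(a_j))$. If $\chi$ were reducible over $\overline{\mathbb F}_q$, it would have a root $\Lambda=\kappa_i^r\prod_{j\in U}(Z-Z(a_j))$ with $|U|=n$. Setting $Z=0$ gives $\theta_l^r=\kappa_i^r\prod_{j\in U}(-a_j)^r$ for some $l$, which is excluded. So Theorem~\ref{HW} applies to every state. Each period is a multiple of $r$, since the parameters must return. For $n=2$ we have $g=1$ and $H_-\le|\Pic^0(\Gamma)|\le H_+$, and we conclude as in Theorem~\ref{lengths}.
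\end{proof}

\section{Conclusions}

When its step has finite order $r$, the first $q$-Painlev\'e equation is governed by the same pointed cubics as its autonomous limit, with $t$ replaced by $t^r$. This determines the genus of every level curve and the length of every orbit over a finite field. The mechanism is that the cyclic determinant defines a curve of genus independent of $r$, on which $r$ gauge transformations amount to a single divisor class. It works equally in higher rank and for additive equations in positive characteristic. For those systems we have worked with connections, rather than with explicit blown-up coordinates, and we have assumed non-resonance and an irreducible spectral curve. Resonant parameters, reducible spectral curves and the elliptic Painlev\'e equation are not treated here.

\appendix

\section{Gauge transformation of the Lax matrix}

We prove Proposition~\ref{gauge}. Since $\ell u=0$, we have $\det B=1$ and $B^{-1}=1-\bar y\,u\ell/z$. From \eqref{Lax},
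\[
\ell A_0=0,\quad A_0u=tu,\quad A_1u=\begin{pmatrix}I-y\\I-y+d\end{pmatrix},\quad \ell A_1u=-\frac{ty}{x},\quad \ell A_2u=y-1 .
\]
Let $\bar A(z)=B(sz)A(z)B(z)^{-1}$, and recall that $\bar y/s=x/y$. The coefficient of $z^{-2}$ in $\bar A$ vanishes. The coefficient of $z^{-1}$ is $-\bar y\,\bigl(t+(x/y)\,\ell A_1u\bigr)u\ell=0$. What remains is
\begin{equation}\label{Abar}
\bar A=A+\frac xy\,u\ell\,(A_1+zA_2)-\bar y\,(A_1+zA_2)\,u\ell-\frac{\bar y\,d}{y}\,u\ell .
\end{equation}
So $\bar A$ is a polynomial with leading coefficient $A_2$ and determinant $z^3$, and
\[
\tr\bar A(0)=t+(x/y-\bar y)\,\ell A_1u=st .
\]
We have $I-y+d/y=-t/x$ and $\bar x(\bar y-1)=\bar yt/x$. With these identities, the second column of \eqref{Abar} is
\[
\begin{pmatrix}(1-\bar y)z+\bar yt/x\\ z+\bar yt/x\end{pmatrix}=\begin{pmatrix}(1-\bar y)(z-\bar x)\\ z+\bar x(\bar y-1)\end{pmatrix}.
\]
The factor $1-\bar y$ is non-zero, and a diagonal conjugation removes it. The second column and the conditions \eqref{normal} determine the whole matrix. Indeed, the upper left entry is a monic quadratic whose value at $0$ is fixed by the trace, and whose value at $\bar x$ is fixed by the determinant. The determinant then fixes the lower left entry. The matrix is therefore \eqref{Lax} at $(\bar x,\bar y,st)$. \qed

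\section{Properties of the level curves}

We prove Lemma~\ref{level}. We may assume that $k$ is algebraically closed. Let $Y$ be the smooth projective toric surface whose rays are, in cyclic order,
\[
(1,0),\ \ (1,1),\ \ v_3=(1,2),\ \ (0,1),\ \ v_1=(-1,0),\ \ v_4=(-1,-1),\ \ (0,-1),\ \ v_2=(1,-1).
\]
The boundary curves of $v_1,\dots,v_4$ have self-intersection $-1$, and the other four have self-intersection $-2$. On the former, blow up the points $y=1$, $xy=t$, $x^2/y=t$ and $y/x=s$ respectively, and call the result $\overline X$. The strict transform $D=\sum D_i$ of the boundary is an anticanonical cycle of eight $(-2)$-curves, so $D\cdot D_i=0$ for all $i$. The charts \eqref{charts} are those of these blow-ups. Hence $X_{t,s}=\overline X\setminus D$, and the closures $\overline L_j$ are the exceptional curves, with $D\cdot\overline L_j=1$.

\begin{lemma}\label{complete}
An integral curve $C\subset\overline X$ disjoint from $D$ has arithmetic genus one, and $C\cdot\overline L_1$ is a positive multiple of $r$.
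\end{lemma}

\begin{proof}
Let $f$ be a Laurent polynomial defining $C$ in the torus, and let $n_j=C\cdot\overline L_j$. The image of $C$ in $Y$ meets the boundary only at the four centres. At the $j$-th centre, both its multiplicity and its intersection number with the boundary equal $n_j$. So the Newton polygon of $f$ has edges of lattice length $n_j$ with inward normals $v_j$, and no others.

The polygon closes, so $\sum n_jv_j=0$. This means that $n_1-n_3=n_2-n_4$ and $n_2+n_4=2n_3$. In particular $n_2-n_4=2\nu$ for an integer $\nu$. The self-intersection of the image of $C$ is twice the area of the polygon, namely $2n_1n_3+2n_2n_4$. Therefore
\[
C^2=2n_1n_3+2n_2n_4-\sum_jn_j^2=-8\nu^2 .
\]
Adjunction gives $C^2=2p_a(C)-2\ge-2$. So $\nu=0$ and $p_a(C)=1$, and all the $n_j$ are equal to one integer $m\ge1$.

After multiplication of $f$ by a monomial, its four edge polynomials are
\[
\gamma_1(x/y-x)^m,\qquad \gamma_2(y-t/x)^m,\qquad \gamma_3(x/y-t/x)^m,\qquad \gamma_4(y-sx)^m,
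\]
with $\gamma_j\neq0$. Comparing coefficients at the four vertices gives $\gamma_1=\gamma_3=\gamma_2=\gamma_4$ and $\gamma_1=s^m\gamma_4$. So $s^m=1$, and $r$ divides $m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{level}]
The function $J$ is regular on the torus. It is conserved, and the evolution carries the generic point of each $L_j$ into the torus in at most four steps. So $J$ is regular on $X_{t,s}$. As a function of $x$, the matrix \eqref{Lax} has polar part
\[
-\frac{tz}{x}\begin{pmatrix}1&0\\1&0\end{pmatrix}
\]
at $x=0$. By \eqref{J}, the function $J$ then has a pole of order exactly $r$ along the boundary curve of the ray $(1,0)$.

Let $\Pi=\sum m_iD_i$ be the polar divisor of $J$. For general $c$, the zero divisor of $J-c$ contains no $D_i$, so $\Pi\cdot D_i\ge0$. The sum of these numbers is $\Pi\cdot D=0$, so all of them vanish. Thus $m_{i-1}+m_{i+1}=2m_i$ around the cycle. The $m_i$ are then equal, and $\Pi=rD$.

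For every $c$, the zero divisor of $J-c$ now contains no $D_i$ and has intersection number zero with each of them. It is therefore disjoint from $D$. So $J$ is a morphism $\overline X\to\mathbb P^1$ with $J^{-1}(\mathbb A^1)=X_{t,s}$, which proves properness. Finally, $C_c\cdot\overline L_1=rD\cdot\overline L_1=r$. By Lemma~\ref{complete}, each component of $C_c$ contributes at least $r$ to this number. So $C_c$ is reduced and irreducible, and it has arithmetic genus one.
\end{proof}

\end{document}
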